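\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbf R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\fine}{\ \ $\Box$\par\medskip}

\begin{document}

\title{Quantum Mechanics on Manifolds\\ without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be the universal covering of the identity component of the group of
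compactly supported diffeomorphisms of a manifold $\M$. Every unitary
representation of the abstract group $\G$ in a separable Hilbert space is shown
to be continuous. All the non-degenerate separable representations of the
crossed product of $C_0^\infty(\M)$ by $\G$ are then shown to be induced from
the stability group of a point, so that Mackey's imprimitivity theorem holds for
$\G$, with no hypothesis of continuity or on domains. The representations in
which diffeomorphisms act only inside their support are classified by finite
dimensional groups of jets, whose group of components is $\pi_1(\M)$. The
classification of Morchio and Strocchi is the case of jets of order zero, and
its continuity and domain hypotheses can be dropped.
\end{abstract}

\vspace{5mm}\noindent
Math. Sub. Class.: 81Q70, 81R10, 22E66, 58D05

\newpage
\section{Introduction}

For a particle in $\R^d$, the Stone--von Neumann theorem determines the
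representation of the observables, provided that the Weyl operators are
continuous in their parameters. The proviso is needed even in a separable
Hilbert space, since a Weyl system can be multiplied by a discontinuous
character. On a manifold $\M$ the translations are replaced by a group $\G$ of
diffeomorphisms, and the Weyl algebra by the crossed product $\Pi(\M)$ of the
functions on $\M$ by $\G$. As $\G$ is not locally compact, Mackey's theory
\cite{Ma} does not apply, and the known classifications rest on further
hypotheses.

Segal \cite{Se} required the functions to generate a maximal abelian algebra.
Landsman \cite{La} replaced $\G$ by a transitive locally compact group. Doebner,
\v S\v tov\'\i\v cek and Tolar \cite{DST} worked with differentiable vector
bundles of finite rank, and Shimomura \cite{Sh1} analyzed finite dimensional
unitary cocycles under continuity assumptions. Representations associated to
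jets of diffeomorphisms have long been known as examples \cite{VGG}, and were
related to spin by Goldin and Sharp \cite{GS}.

Morchio and Strocchi \cite{MS1} allowed an arbitrary multiplicity. They assumed
continuity with respect to the vector fields, a common invariant domain on which
the momenta obey the Lie relations, and the Lie-Rinehart (LR) relations between
momenta and functions. They proved that such representations are locally
Schroedinger and correspond to the unitary representations of $\pi_1(\M)$, and
they pointed out the general classification for the crossed product as an open
problem. In \cite{MS2} they considered separable representations with continuous
one parameter groups, and reduced the local problem to the stability group of a
point. That reduction needs a new hypothesis, ``cocycle regularity'': the
cocycle identity must hold outside a null set independent of the group elements.

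The purpose of this paper is to carry out the classification with separability
of the Hilbert space as the only analytic hypothesis. The results, valid in all
dimensions $d\geq1$, are the following.

\medskip\noindent
1) ({\bf Automatic regularity}.) Every unitary representation of $\G$ in a
separable Hilbert space is continuous (Sect.\,3). The momenta with support in
any given compact set have a dense space of smooth vectors, on which they obey
the Lie relations (Sect.\,4). The position observables play no role here.

\medskip\noindent
2) ({\bf Imprimitivity}.) The non-degenerate separable representations of
$\Pi(\M)$ are in one to one correspondence, intertwiners included, with the
continuous separable unitary representations of the stability group of a point
(Theorem \ref{imp}). In particular, cocycle regularity is automatic.

\medskip\noindent
3) ({\bf Locality and topological effects}.) Suppose that diffeomorphisms leave
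unchanged the states localized outside their support. Then the stability group
can be replaced by a sequence of finite dimensional Lie groups $\Gamma_k$, built
from $k$-jets, with $\Gamma_0=\pi_1(\M)$ (Theorem \ref{loc}). The LR relations
hold exactly when only $k=0$ occurs (Theorem \ref{lr}).

\medskip
The regular representations of \cite{MS1} are direct sums of separable ones, so
their classification is contained in 3). Separability cannot be omitted: the
permutation representation in $l^2(\M)$ is local and discontinuous.

Automatic continuity is known for homeomorphism groups of compact manifolds, by
the work of Rosendal and Solecki \cite{RS} and of Mann \cite{Mann}, and for
homomorphisms between diffeomorphism groups, by a theorem of Hurtado \cite{Hu}.
To our knowledge it is new for unitary representations of groups of smooth
diffeomorphisms. Lemma \ref{exh} adapts the commutator argument of
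\cite{RS,Mann}. In the smooth case that argument only confines the
discontinuities to a locally finite random set, and a further construction is
needed to show that this set is empty. Smooth vectors were obtained by Shimomura
\cite{Sh2}, by means of quasi-invariant measures, for representations which
extend continuously to $C^k$ diffeomorphisms; we use instead a variational
argument. The passage from smooth vectors to imprimitivity follows Poulsen
\cite{Po} and \O rsted \cite{Or}. The reduction to finite jets parallels the
finite order theorem for natural bundles \cite{PT,ET}.

\section{The observable algebras}

We shall use the following {\bf Notations}:
\begin{description}\itemsep0pt
\item{$\M$} a connected, second countable $C^\infty$ manifold without boundary,
of dimension $d\geq1$,
\item{$O$, $Z$} an open and a compact subset of $\M$; a {\em ball} is an open
subset diffeomorphic to $\R^d$,
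\item{$\Li(O)$, $\Li_Z$} the $C^\infty$ vector fields with compact support in
$O$, in $Z$,
\item{$\Diff_Z$} the group of diffeomorphisms supported in $Z$, with the
$C^\infty$ topology, which is separable and completely metrizable,
\item{$\G_Z$} the universal covering of its identity component, a metrizable
group,
\item{$\G$} the group of homotopy classes of compactly supported isotopies
starting at the identity (denoted by $\tilde\G(\M)$ in \cite{MS1}); it is the
union of the images of the $\G_Z$,
\item{$\G(O)$} the union of the images of the $\G_Z$ with $Z\subset O$,
\item{$\exp tv$} the one parameter group defined by the flow of $v$,
\item{$|g|_\psi$} $=\|U(g)\psi-\psi\|$, for a given unitary representation $U$.
\end{description}
Note that
\begin{equation}\label{len}
|gh|_\psi\leq|g|_\psi+|h|_\psi,\qquad |g^{-1}|_\psi=|g|_\psi,\qquad
|g|_{U(h)\psi}=|h^{-1}gh|_\psi .
\end{equation}
A {\em null sequence in $O$} is the image in $\G$ of a sequence which tends to
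the identity $e$ in $\G_Z$, for some $Z\subset O$. A unitary representation of
$\G$, or of a subgroup, is {\em continuous} if it sends null sequences to
sequences converging strongly to $1$.

Two known properties of diffeomorphisms will be needed.

\medskip\noindent
{\bf Fragmentation} (\cite{HRT}, Proposition 3 and its proof). If
$Z\subset O_1\cup\dots\cup O_n$, there are compact sets $Z_i\subset O_i$ and
continuous maps $f_i$ from a neighborhood of $\id$ in $\Diff_Z$ to
$\Diff_{Z_i}$, with $f_i(\id)=\id$ and $g=f_1(g)\cdots f_n(g)$.

\medskip\noindent
{\bf Local perfectness} (\cite{HRT}, Proposition 4, for $d\geq2$; \cite{EM},
Sect.\,3.2, for $d=1$). Let $Z,Z'$ be compact boxes in $\R^d$, with $Z$ in the
interior of $Z'$, and let $N=6(d+1)$. For every neighborhood $W$ of $\id$ in
$\Diff_{Z'}$, each element of $\Diff_Z$ close enough to $\id$ is a product of
$N$ commutators of elements of $W$.

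\medskip
A representation of the crossed product $\Pi(\M)$ in a Hilbert space $\Hi$
consists of a *-representation $\pi$ of $C_0^\infty(\M)$ and of a unitary
representation $U$ of the {\em abstract} group $\G$, with
\begin{equation}\label{cov}
U(g)\,\pi(\alpha)\,U(g)^{-1}=\pi(\alpha\circ g^{-1}).
\end{equation}
We denote by $E$ the spectral measure of $\pi$ on $\M$. The representation is
{\em separable} if $\Hi$ is, and {\em non-degenerate} if $E(\M)=1$. In general
$E(\M)$ reduces the representation, and $\pi=0$ on its kernel. If $U(\exp tv)$
is strongly continuous in $t$, we write $L_v$ for its skew-adjoint generator;
the corresponding momentum is $T_v=iL_v$.

\begin{Definition}\label{reg}
A representation of $\Pi(\M)$ is {\bf regular} if i) $U$ is continuous, ii) the
$L_v$, $v\in\Li(\M)$, have a common dense domain, invariant under all
$\pi(\alpha)$, $U(g)$, $L_v$, on which $L_v$ is linear in $v$ and
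$[L_v,L_w]=-L_{[v,w]}$.

It satisfies the {\bf LR relations} if, for all balls $O$, all real
$\alpha\in C_0^\infty(O)$ and all $v\in\Li(O)$, on the domain of $L_v$
\begin{equation}\label{LR}
L_{\alpha v}=\pi(\alpha)L_v-\tfrac12\pi(v(\alpha)).
\end{equation}
\end{Definition}

Conditions i), ii) correspond to those of \cite{MS1}, Definition 3.1, and
eq.\,(\ref{LR}) is the relation $T_{\alpha v}=\frac12(\alpha T_v+T_v\alpha)$.
The Lie-Rinehart $C^*$-algebra $\A(\M)$ of \cite{MS1} is generated by $\Pi(\M)$
and by abstract resolvents $R_v$. In a representation in which the $R_v$ are
injective, its defining relations (\cite{MS1}, eqs.\,(2.3), (2.4), (2.6)) give
$R_v=(T_v-i)^{-1}$ and
$$R_v=R_{\alpha v}\,\bigl[\,\alpha-i(1-\alpha)R_v-\tfrac i2\,v(\alpha)R_v\,\bigr].$$
Applied to $(T_v-i)\psi$, this identity is eq.\,(\ref{LR}). Such representations
of $\A(\M)$ are therefore determined by representations of $\Pi(\M)$ which
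satisfy the LR relations.

\section{Continuity of the separable representations}

This Section is devoted to the proof of

\begin{Theorem}\label{cont}
Every unitary representation $U$ of $\G$ in a separable Hilbert space is
continuous.
\end{Theorem}

Since the groups $\G_Z$ are separable, it follows that a unitary representation
of $\G$ is continuous if and only if it is a direct sum of separable ones.

We begin with an averaging procedure. Here it is needed only for $X=\Hi$; the
general case will serve in Sect.\,4.

\begin{Lemma}\label{var}
Let $X\subset\Hi$ be a Hilbert space, with $\|\cdot\|\leq\|\cdot\|_X$, in which
each $U(g)$, $g\in\G_Z$, acts as a bounded operator. Let $c:\G_Z\to[0,1]$,
$c(e)=0$, let $\lambda>0$ and $\|\psi\|_X=1$. Then there is $\psi'\in X$, with
$\|\psi'\|_X\leq1$, such that
\begin{equation}\label{near}
\|\psi'-\psi\|\leq\sup\{|h|_\psi: c(h)<1\}+2/\lambda
\end{equation}
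and, for all $g_1,g_2\in\G_Z$,
\begin{align}
\|U(g_1)\psi'-U(g_2)\psi'\|_X^2\leq{}&
2\,\bigl(\|U(g_1)\psi'\|_X^2+\|U(g_2)\psi'\|_X^2-2\|\psi'\|_X^2\bigr)\nonumber\\
&+2\lambda\,\sup_h\,[\,c(g_1h)+c(g_2h)-2c(h)\,].\label{mod}
\end{align}
\end{Lemma}
\Pf For a finitely supported probability measure $\nu$ on $\G_Z$ put
$$\psi_\nu=\int U(h)\psi\,d\nu(h),\qquad
\Phi(\nu)=\|\psi_\nu\|_X^2+\lambda\int c\,d\nu,$$
and let $m=\inf\Phi\leq\Phi(\delta_e)=1$. Since $\Phi((\nu+\nu')/2)\geq m$, the
parallelogram law gives
\begin{equation}\label{par}
\|\psi_\nu-\psi_{\nu'}\|_X^2\leq2\Phi(\nu)+2\Phi(\nu')-4m .
\end{equation}
For a minimizing sequence with $\Phi(\nu_n)\leq1$, the vectors $\psi_{\nu_n}$
therefore converge in $X$ to some $\psi'$, with $\|\psi'\|_X\leq1$.
Eq.\,(\ref{near}) follows from $\nu_n\{c=1\}\leq1/\lambda$. To get
eq.\,(\ref{mod}), apply eq.\,(\ref{par}) to the left translates $g_1\nu_n$,
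$g_2\nu_n$ and use $m=\lim\Phi(\nu_n)$.\fine

Let $P(O)$ be the projection on the closed subspace of the vectors $\psi$ with
$|g_n|_\psi\to0$ for all null sequences in $O$. Let $\osc(O,\psi)$ be the
supremum of $\limsup_n|g_n|_\psi$ over these sequences. The range of $P(O)$ is
invariant under the commutant of $U(\G(O))$, so that $P(O)\in U(\G(O))''$, and
the projections of disjoint sets commute. Moreover,
\begin{equation}\label{Pcov}
U(g)P(O)U(g)^{-1}=P(gO)
\end{equation}
and, by fragmentation,
\begin{equation}\label{Pun}
P(O\cup O')=P(O)\wedge P(O'),\quad
\osc(O\cup O',\psi)\leq\osc(O,\psi)+\osc(O',\psi).
\end{equation}
The next Lemma is a form of the decomposition of de Leeuw and Glicksberg
\cite{dLG}.

\begin{Lemma}\label{osc}
$\|(1-P(O))\psi\|\leq\osc(O,\psi)\leq2\,\|(1-P(O))\psi\|$.
\end{Lemma}
\Pf The second inequality is immediate. For the first, fix $Z\subset O$ and a
left invariant metric on $\G_Z$. Apply Lemma \ref{var} with $X=\Hi$ and
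$c(h)=\min\{1,\mathrm{dist}(h,e)/\delta\}$. As $c(gh)\leq c(g)+c(h)$,
eq.\,(\ref{mod}) with $g_2=e$ gives $|g|_{\psi'}^2\leq2\lambda c(g)$, so that
$\psi'$ is a continuous vector for $\G_Z$. Letting $\delta\to0$ and
$\lambda\to\infty$ in eq.\,(\ref{near}), we see that the distance of $\psi$ from
the space of such vectors is at most $\osc(O,\psi)$. When $Z$ increases, these
spaces decrease to $P(O)\Hi$.\fine

By fragmentation it suffices to prove the Theorem for $\M=\R^d$, which we assume
in the rest of the Section, together with the separability of $\Hi$. A compactly
supported diffeomorphism with $\sup\|Dg-1\|<1$ is identified with the class of
the isotopy $\id+t(g-\id)$. These diffeomorphisms form a convex set. Hence a
relation among them also holds in $\G$ if the sum of the $C^1$ distances of its
factors from $\id$ is small, and the elements below are always taken small
enough for this.

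We write $\R^d=\R\times\R^{d-1}$ and denote by $C,C'$ bounded open boxes in
$\R^{d-1}$ (to be omitted for $d=1$).

\begin{Lemma}\label{exh}
If $\Lambda_1,\Lambda_2,\dots$ are disjoint open subsets of a bounded interval,
then $\osc(\Lambda_i\times C,\psi)\to0$ for all $\psi$.
\end{Lemma}
\Pf Otherwise, passing to a subsequence,
$\osc(\Lambda_i\times C,\psi)>4N\eps$ for all $i$, with $\eps>0$. A compact
subset of $\Lambda_i\times C$ meets finitely many of its components, which are
boxes. By local perfectness, applied in all of them at once, a null sequence in
$\Lambda_i\times C$ is eventually a product of $N$ commutators of null sequences
in the same set. We can thus choose $a_i,b_i$, supported in $\Lambda_i\times C$,
with
\begin{equation}\label{big}
|[a_i,b_i]|_\psi>4\eps ,
\end{equation}
and tending to $\id$ so fast that all products $\prod_ja_j^{\sigma_j}$,
$\prod_jb_j^{\sigma_j}$, $\sigma_j\in\{0,\pm1\}$, are smooth and $C^1$ close to
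$\id$.

Let $x$ be one of the letters $a,b$, and $J$ a set of integers larger than $i$.
We say that $J$ {\em completes} $x_i$ if $|x_iy|_\psi<\eps$ for some
$y=\prod_{j\in J}x_j^{\sigma_j}$. Then:

\smallskip\noindent
$(*)$ for each letter $x$, every infinite set $J$ contains an $i$ such that
$\{j\in J:j>i\}$ completes $x_i$.

\smallskip\noindent
Indeed, $J$ has uncountably many subsets $J'$, so two of the vectors
$U(\prod_{j\in J'}x_j)\psi$ are at distance less than $\eps$. The quotient of
the two products, or its inverse, has the required form.

On the other hand, $a_i$ and $b_i$ cannot be completed by disjoint sets. If they
were, by elements $y,y'$, disjointness of the supports would give
$[a_iy,b_iy']=[a_i,b_i]$, against eqs.\,(\ref{len}), (\ref{big}). So, when an
infinite set of integers larger than $i$ is split into two infinite parts,
either the first does not complete $a_i$ or the second does not complete $b_i$.
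Recursively we find $i_1<i_2<\dots$ and infinite sets
$J_1\supset J_2\supset\dots$, with $i_{n+1}\in J_n$, such that $J_n$ fails to
complete one of $a_{i_n},b_{i_n}$. The same letter fails for infinitely many
$n$, and the set of the corresponding $i_n$ contradicts $(*)$.\fine

\begin{Lemma}\label{thin}
For all $t\in\R$, $C$ and $\psi$, $\ \osc((t-\delta,t+\delta)\times C,\psi)\to0$
as $\delta\to0$.
\end{Lemma}
\Pf By Lemma \ref{osc} we have to show that the decreasing limit $Q_t$ of
$1-P((t-\delta,t+\delta)\times C)$ vanishes. Translations of bounded sets are
realized by elements of $\G$, so the $Q_t$ are unitarily equivalent, by
eq.\,(\ref{Pcov}). If they are not zero, there are $\eps>0$ and a vector $\psi$
of a countable basis with $\|Q_t\psi\|>\eps$ for infinitely many $t\in[0,1]$.
Infinitely many of these points have mutually disjoint neighborhoods, which
contradicts Lemmas \ref{osc} and \ref{exh}.\fine

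We now fix $C$ and write $p(\Lambda)=P(\Lambda\times C)$, for $\Lambda\subset\R$
bounded and open.

\begin{Lemma}\label{rand}
The $p(\Lambda)$ commute. Identify the von Neumann algebra which they generate
with $L^\infty(\Omega,\Prob)$, $\Prob$ a probability measure. Then there are
closed sets $F(\omega)\subset\R$, almost surely locally finite, such that
$p(\Lambda)$ is the indicator function of $\{F\cap\Lambda=\emptyset\}$. Each
given $t\in\R$ lies in $F$ with probability zero.
\end{Lemma}
\Pf By eq.\,(\ref{Pun}) and Lemma \ref{thin},
$p(\Lambda)=p(\Lambda\setminus\{t\})$. Two intervals are cut by their endpoints
into pieces which are equal or disjoint, so their projections commute. By
eq.\,(\ref{Pun}), $p(\Lambda)$ is the infimum of the $p(I)$, where $I$ runs over
the open intervals with rational endpoints and $\bar I\subset\Lambda$. Hence all
the $p(\Lambda)$ commute.

Let $F(\omega)$ be the complement of the union of the rational intervals with
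$p(I)(\omega)=1$. Almost surely, $p(\Lambda)(\omega)=1$ implies
$F(\omega)\cap\Lambda=\emptyset$. The converse follows from the compactness of
each $\bar I\subset\Lambda$ and from countably many instances of
eq.\,(\ref{Pun}). Lemma \ref{thin} gives $\Prob\{t\in F\}=0$; in particular we
may assume that $F$ contains no dyadic rational.

Suppose that, for some bounded open interval $\Theta_0$ with integer endpoints,
$F\cap\Theta_0$ is infinite with probability larger than $\kappa>0$. Cut
$\Theta_0$ into open dyadic intervals of length $2^{-m}$ and select each of them
independently with probability $\eta$. Let $\Lambda_1$ be the union of the
selected intervals and $\Theta_1$ the union of the others. Fix $\omega$ with
$F(\omega)\cap\Theta_0$ infinite. The probability, over the selections, that
$\Lambda_1$ misses $F(\omega)$ tends to zero as $m\to\infty$. The probability
that $F(\omega)\cap\Theta_1$ is finite is at most $\eta$, because one of the
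intervals contains infinitely many points of $F(\omega)$. Integrating over
$\omega$, for $\eta$ small and then $m$ large we find a selection with
$$\Prob\{F\cap\Lambda_1\neq\emptyset\}>\kappa,\qquad
\Prob\{F\cap\Theta_1\mbox{ is infinite}\}>\kappa .$$
The argument can be repeated in $\Theta_1$, and so on. It yields disjoint sets
$\Lambda_n$ with $\Prob\{F\cap\Lambda_n\neq\emptyset\}>\kappa$, whereas
$p(\Lambda_n)\to1$ strongly by Lemmas \ref{osc} and \ref{exh}.\fine

The points of $F$ can be listed by countably many (partially defined) random
variables, by ordering them in each unit interval. The laws of their differences
have countably many atoms. There is thus a countable set
$\Sigma\subset\R\setminus\{0\}$ such that any given nonzero number outside
$\Sigma$ belongs to $F-F$ with probability zero.

A {\em tower} is a pair $(I,A)$, with $I$ a bounded open interval and
$A\subset\R$ finite, such that the intervals $I+a$, $a\in A$, are disjoint and
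$(A-A)\cap\Sigma=\emptyset$. For a diffeomorphism (or an isotopy) $k$ supported
in $\bar I\times\R^{d-1}$, let $\Delta_A(k)$ be the product of its translates by
all $a\in A$ along the first axis. The map $\Delta_A$ is a homomorphism.

\begin{Lemma}\label{diag}
If $(I,A)$ is a tower and $\|(1-p(I+A))\psi\|>1/2$, there is a null sequence
$k_l$ in $I\times C$ with $|\Delta_A(k_l)|_\psi>1/2$ for all $l$.
\end{Lemma}
\Pf Let $\xi$ be a vector with $|\Delta_A(k_l)|_\xi\to0$ for all null sequences
in $I\times C$. By Lemma \ref{osc}, applied to $U\circ\Delta_A$, it is enough to
show that $p(I+A)\xi=\xi$.

Take $a\in A$ and a rational interval $J\subset I$, and put
$A'=A\setminus\{a\}$, $q=p(J+A')$. For a null sequence $k_l$ in $J\times C$, the
operators $U(\Delta_A(k_l))$ commute with $q$ by eq.\,(\ref{Pcov}), so that
$|\Delta_A(k_l)|_{q\xi}\to0$. Also $|\Delta_{A'}(k_l)|_{q\xi}\to0$, by
definition of $q$. Hence $|\Delta_{\{a\}}(k_l)|_{q\xi}\to0$, that is,
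$$(1-p(J+a))\,p(J+A')\,\xi=0 .$$
Almost surely, if $x\in I$ and $x+a\in F$, then $x+A'$ is disjoint from the
closed set $F$, and so is $J+A'$ for a small $J\ni x$. The supremum of the above
projections over $a$ and $J$ is therefore $1-p(I+A)$.\fine

\noindent{\em Proof of Theorem \ref{cont}.} Suppose that $p(I_0)\neq1$ for some
$C$ and some bounded interval $I_0$. Put $A_0=\{0\}$ and choose a unit vector
with $p(I_0)\psi_0=0$. We shall construct towers $(I_n,A_n)$, decreasing closed
groups
$$S_n=\{\Delta_{A_n}(k):\ k\in\Diff_{\bar I_n\times\bar C}\},$$
elements $g_n\in S_{n-1}$, $\tau_n\in\G$, and closed neighborhoods $W_n$ of
$\id$ in $S_n$, such that, with $\psi_n=U(g_n)\psi_{n-1}$,
\begin{description}\itemsep0pt
\item{a)} $\|(1-p(I_n+A_n))\psi_n\|>1/2$,
\item{b)} $|\tau_n|_\xi<1/n$ for the first $n$ vectors $\xi$ of a fixed dense
sequence in $\Hi$,
\item{c)} $|\tau_n|_{U(r)\psi_n}>1/4$ for all $r\in W_n$.
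\end{description}
At each step it will be possible to take $g_n$ as close to $\id$ as we wish.

This leads to a contradiction. Let $W_0$ be a small closed neighborhood of $\id$
in $S_0$. Choose $g_n$ so that, for all $j<n$, the product $g_n\cdots g_{j+1}$
stays in the interior of $W_j$, and within $2^{-n}$ of $g_{n-1}\cdots g_{j+1}$
for a complete metric on $S_0$. The limits $r_j=\lim_ng_n\cdots g_{j+1}\in W_j$
then exist, and $\chi=U(r_j)\psi_j$ does not depend on $j$. By c),
$|\tau_n|_\chi>1/4$ for all $n$, while $U(\tau_n)\to1$ strongly by b).

It remains to perform step $n$. Write $I=I_{n-1}=(x_-,x_+)$, $A=A_{n-1}$,
$\varphi=\psi_{n-1}$. Fix $C'\supset\bar C$ and $0<\eta<1/12$ with
$\|(1-p(I+A))\varphi\|>1/2+\eta$. By Lemma \ref{thin} there is $\delta<|I|/4$
such that the $\delta$-neighborhood $\Lambda$ of $\{x_-,x_+\}+A$ satisfies
\begin{equation}\label{ends}
\osc(\Lambda\times C',\varphi)<\eta .
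\end{equation}

\noindent{\em Choice of $\tau_n$.} Let $w\in\Li(I\times C')$ be equal to
$\partial_1$ on $[x_-+\delta/4,\,x_+-\delta/4]\times C$, and consider the one
parameter group $\tau(s)=\Delta_A(\exp sw)$. For every small $s_0<\delta/4$
there are uncountably many $s\in(0,s_0)$ for which $\tau(s)$ satisfies b) and
$|\tau(s)|_\varphi<\eta$. In fact, only finitely many vectors $\xi$ are
involved. By separability there is an uncountable subset of $(0,s_0)$ on which
each $U(\tau(s))\xi$ varies as little as we wish, and the positive differences
of its elements have the required property. We choose such an $s$ with
$(A-A+js)\cap\Sigma=\emptyset$ for all integers $j$, which excludes only
countably many values, and set $\tau_n=\tau(s)$.

\smallskip\noindent{\em Choice of the tower.} Let $m$ be the largest integer
with $ms\leq|I|-\delta$, and
$$I_n=(x_-+\delta/2,\;x_-+\delta/2+s),\qquad A_n=A+\{0,s,\dots,(m-1)s\}.$$
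This is a tower, and $S_n\subset S_{n-1}$. Apart from finitely many points,
$I+A$ is covered by $I_n+A_n$ and $\Lambda$. Lemmas \ref{osc}, \ref{rand} and
eq.\,(\ref{ends}) then give
\begin{equation}\label{still}
\|(1-p(I_n+A_n))\varphi\|>1/2 .
\end{equation}
Consider the boxes $B_j=(I_n+js)\times C$, $-1\leq j\leq m-1$. For $j\leq m-2$,
$\exp sw$ translates $B_j$ onto $B_{j+1}$. The translates of
$\bar B_{-1}\cup\bar B_{m-1}$ by $A$ form a compact subset $Y$ of
$\Lambda\times C'$. For $h_j\in\Diff_{\bar B_0}$, let
$\langle h_{-1};h_0,\dots,h_{m-1}\rangle$ be the image under $\Delta_A$ of the
diffeomorphism which acts in each $B_j$ as the translate of $h_j$, and trivially
elsewhere. If $h=\langle\id;h_0,\dots,h_{m-1}\rangle$, then
\begin{equation}\label{shift}
\tau_n^{-1}h^{-1}\tau_nh=
\langle h_0^{-1};\,h_1^{-1}h_0,\,\dots,\,h_{m-1}^{-1}h_{m-2},\,h_{m-1}\rangle .
\end{equation}

\noindent{\em Choice of $g_n$.} By eq.\,(\ref{still}) and Lemma \ref{diag} there
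are elements $k$, supported in $B_0$ and arbitrarily close to $\id$, with
$|\Delta_{A_n}(k)|_\varphi>1/2$. Put
$$g_n=\langle\id;k^m,k^{m-1},\dots,k\rangle\in S_{n-1}.$$
Since $m$ is already fixed, $g_n\to\id$ as $k\to\id$. As $g_n$ preserves
$(I_n+A_n)\times C$, a) follows from eqs.\,(\ref{Pcov}), (\ref{still}). By
eq.\,(\ref{shift}),
$$g_n^{-1}\tau_ng_n=\tau_n\,\Delta_{A_n}(k)\,\langle k^{-m};\id,\dots,\id\rangle .$$
The last factor is supported in $Y$ and tends to $\id$ with $k$. For $k$ close
enough to $\id$, eqs.\,(\ref{len}), (\ref{ends}) give
$|\tau_n|_{\psi_n}=|g_n^{-1}\tau_ng_n|_\varphi>1/2-2\eta$.

\smallskip\noindent{\em Choice of $W_n$.} An element of $S_n$ has the form
$r=\langle\id;h,\dots,h\rangle$. By eq.\,(\ref{shift}),
$f(r)=\tau_n^{-1}r^{-1}\tau_nr$ is supported in $Y$. So is $g_n^{-1}f(r)g_n$,
because $g_n$ preserves $Y$. By eq.\,(\ref{ends}), for $r$ in a suitable
neighborhood $W_n$ one has $|f(r)|_{\psi_n}=|g_n^{-1}f(r)g_n|_\varphi<\eta$.
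Therefore
$$|\tau_n|_{U(r)\psi_n}=|\tau_nf(r)|_{\psi_n}>1/2-3\eta>1/4,$$
which is c).\fine

\section{Smooth vectors and Lie relations}

We return to a general $\M$ and fix a compact set $Z$. Let $D_Z$ be the space of
the vectors $\psi$ for which all $L_{v_1}\cdots L_{v_m}\psi$, $v_i\in\Li_Z$, are
defined and depend continuously on $(v_1,\dots,v_m)$ in the $C^\infty$ topology.

\begin{Theorem}\label{smooth}
For every separable unitary representation of $\G$, the space $D_Z$ is dense and
invariant under $U(\G_Z)$ and the $L_v$, $v\in\Li_Z$. On $D_Z$ these operators
are linear in $v$ and $[L_v,L_w]=-L_{[v,w]}$. In a representation of $\Pi(\M)$,
$D_Z$ is also invariant under all $\pi(\alpha)$. In particular, for compact $\M$
every separable representation of $\Pi(\M)$ is regular.
\end{Theorem}

By Theorem \ref{cont}, $U$ is continuous. We fix a Riemannian metric on $\M$,
denote by $\|\cdot\|_s$ the corresponding $L^2$ Sobolev norms of integer order
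$s$, and by $\mathfrak h_s$ the complexified completion of $\Li_Z$.

\begin{Lemma}\label{lin}
If $\psi$ is in the domains of $L_v$ and $L_w$, $v,w\in\Li_Z$, then it is in the
domain of $L_{v+w}$ and $L_{v+w}\psi=L_v\psi+L_w\psi$.
\end{Lemma}
\Pf Put $f_n=\exp(tv/n)\exp(tw/n)$. By the product formula for flows,
$f_n^{[nu]}\to\exp ut(v+w)$ in $\G_Z$, for $0\leq u\leq1$. Moreover
$n(U(f_n)\psi-\psi)\to t(L_v+L_w)\psi$. The identity
$U(f_n^n)\psi-\psi=\sum_{j<n}U(f_n^j)(U(f_n)\psi-\psi)$ gives in the limit
$$U(\exp t(v+w))\psi-\psi=\int_0^tU(\exp u(v+w))\,(L_v+L_w)\psi\,du.\ \ \Box$$

\begin{Lemma}\label{cost}
Given $\psi$ and $\eps>0$, there are $c:\G_Z\to[0,1]$, with $c(e)=0$, and
constants $b,r$, such that $|h|_\psi<\eps$ whenever $c(h)<1$, and
$$\Bigl|\frac{d^2}{dt^2}\,c(\exp(tv)h)\Bigr|\leq b\,\|v\|_r^2,\qquad
\forall h\in\G_Z,\ v\in\Li_Z,\ t\in\R .$$
\end{Lemma}
\Pf Choose a proper embedding $\iota$ of $\M$ in a Euclidean space and put
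$u_h=\iota\circ h-\iota$. The sets $\{\|u_h\|_s<\delta\}$ are a basis of
neighborhoods of $\id$ in $\Diff_Z$. By continuity of $U$ we can choose $s$ and
$\delta<1/2$ so that $\{\|u_h\|_s<2\delta\}$ is evenly covered by $\G_Z$, and
$|h|_\psi<\eps$ on the sheet through $e$. Let $\theta:[0,\infty)\to[0,1]$ be
smooth, with $\theta(0)=0$ and $\theta=1$ on $[\delta^2,\infty)$. Put
$c(h)=\theta(\|u_h\|_s^2)$ on that sheet and $c=1$ elsewhere.

Along $h_t=\exp(tv)h$ the function $c$ is smooth, and its derivatives vanish
unless $\|u_{h_t}\|_s\leq\delta$. The first two derivatives of $u_{h_t}$ are
$v(\iota)\circ h_t$ and $v(v(\iota))\circ h_t$. For $f$ supported in $Z$ and
$\|u_h\|_s\leq1$ one has $\|f\circ h\|_s\leq\mathrm{const}\,\|f\|_{C^s}$; this
is Moser's estimate for compositions (\cite{Ta}, Ch.\,13, Sect.\,3), applied to
$\iota\circ h$ and to an extension of $f$ to the Euclidean space. By the chain
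rule, the second derivative of $c(h_t)$ is bounded by a constant times
$\|v\|_{C^{s+1}}^2$, and Sobolev's inequality concludes the proof.\fine

Higher derivatives will be gained one at a time. A Hilbert space $X$ as in Lemma
\ref{var} is called {\em admissible} if the operators $A_t$ in $X$, defined by
$(\xi,A_t\xi)_X=\|U(\exp tv)\xi\|_X^2$, are $C^2$ functions of $t$ in the
operator norm and
\begin{equation}\label{adm}
\bigl\|\,d^jA_t/dt^j|_{t=0}\,\bigr\|\leq b\,\|v\|_r^j,\qquad j=1,2,
\end{equation}
with $b,r$ independent of $v\in\Li_Z$. The space $\Hi$ is admissible. Given $X$,
let $X^{(s)}$ consist of the $\xi\in X$ for which $d\xi:v\mapsto L_v\xi$ is
defined on $\Li_Z$ and extends to a Hilbert--Schmidt operator
$\mathfrak h_s\to X$, with squared norm $\|\xi\|_X^2+\|d\xi\|_{HS}^2$.

\begin{Lemma}\label{step}
If $X$ is admissible, so is each $X^{(s)}$, and $\bigcup_sX^{(s)}$ is dense in
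$X$.
\end{Lemma}
\Pf $X^{(s)}$ is complete because the $L_v$ are closed. From
\begin{equation}\label{Ad}
U(g)L_vU(g)^{-1}=L_{g_*v}
\end{equation}
we get $d(U(g)\xi)=U(g)\circ d\xi\circ g_*^{-1}$. Thus $U(g)$ is bounded in
$X^{(s)}$, and
\begin{equation}\label{tr}
\|d(U(\exp tv)\xi)\|_{HS}^2=\mathrm{Tr}\,(d\xi^*A_t\,d\xi\,B_t^{-1}),\qquad
(w,B_tw)_s=\|(\exp tv)_*w\|_s^2 .
\end{equation}
The last expression is the squared Sobolev norm of $w$ for the metric pulled
back by $\exp tv$. It is the integral over $Z$ of a quadratic form in the
$s$-jet of $w$, with coefficients smooth in $t$ and in the point. Their $j$-th
derivatives at $t=0$, $j=1,2$, are homogeneous polynomials of degree $j$ in a
finite jet of $v$. Hence $B_t$ is $C^2$ in the operator norm and obeys a bound
of the form (\ref{adm}). The same holds for $B_t^{-1}$, as $B_0=1$, and
eq.\,(\ref{tr}) shows that $X^{(s)}$ is admissible.

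Now let $\|\psi\|_X=1$. Take $c$ from Lemma \ref{cost} and $\psi'$ from Lemma
\ref{var}, with $\lambda=1/\eps$. Eq.\,(\ref{mod}), with $g_1=\exp tv$ and
$g_2=\exp(-tv)$, and eq.\,(\ref{adm}) give
$$\limsup_{t\to0}\,\Bigl\|\frac{U(\exp tv)\psi'-U(\exp(-tv))\psi'}{2t}\Bigr\|_X
\leq b'\,\|v\|_{r'},$$
with $b',r'$ independent of $v$. The quotients are in particular bounded in
$\Hi$. By the spectral theorem $\psi'$ is in the domain of $L_v$, and by weak
compactness in $X$ one has $L_v\psi'\in X$, $\|L_v\psi'\|_X\leq b'\|v\|_{r'}$.
The map $d\psi'$ is linear by Lemma \ref{lin}. The inclusion
$\mathfrak h_s\to\mathfrak h_{r'}$ is Hilbert--Schmidt for $s>r'+d/2$, so that
$\psi'\in X^{(s)}$.

Finally, $\|\psi'-\psi\|\leq3\eps$ and $\|\psi'\|_X\leq\|\psi\|_X$. As
$\eps\to0$, the vectors $\psi'$ therefore tend to $\psi$ weakly in $X$, and then
in the norm of $X$.\fine

\noindent{\em Proof of Theorem \ref{smooth}.} Let $\psi_0\in X_0=\Hi$ and
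$\eps>0$. Lemma \ref{step} provides admissible spaces $X_{n+1}=X_n^{(s_n)}$ and
vectors $\psi_{n+1}\in X_{n+1}$ with
$\|\psi_{n+1}-\psi_n\|_{X_n}<2^{-n-1}\eps$. The norms increase with $n$, so the
$\psi_n$ converge in every $X_m$, to a vector within $\eps$ of $\psi_0$. Each
$L_v$ maps $X_{n+1}$ to $X_n$ with norm at most $\|v\|_{s_n}$, linearly in $v$.
Hence the limit belongs to $D_Z$.

Invariance follows from the definition, from eq.\,(\ref{Ad}) and from
$L_v\pi(\alpha)=\pi(\alpha)L_v-\pi(v(\alpha))$, a consequence of
eq.\,(\ref{cov}). For $\varphi,\psi\in D_Z$ and $g_t=\exp tv$, eq.\,(\ref{Ad})
gives $(\varphi,U(g_t)L_w\psi)=-(L_{g_{t*}w}\varphi,U(g_t)\psi)$. The derivative
of $g_{t*}w$ at $t=0$ is $-[v,w]$, and differentiation yields the Lie
relations.\fine

For non-compact $\M$ we do not claim, in general, a dense domain common to all
$Z$. It is not needed for the classification, and for local representations it
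is provided by Theorem \ref{loc}.

\section{Classification of the separable representations and topological effects}

The classification uses a subgroup of $\G$ which acts as the translations in a
ball. Let $B=\{|y|<1\}$ in a chart with image $\R^d$, and identify $B$ with
$\R^d$ by $x=y\,e^{1/(1-|y|^2)}$. The inverse of the Jacobian matrix is
$$e^{-1/(1-|y|^2)}\Bigl(1-\frac{2\,y\,y^T}{(1-|y|^2)^2+2|y|^2}\Bigr).$$
The fields $\partial/\partial x_i$ therefore extend by zero to smooth commuting
vector fields on $\M$. They generate a homomorphism $\R^d\ni a\mapsto t_a\in\G$,
with $t_ax=x+a$ in $B$. Let $o$ be the point $x=0$ and
$$\G^o=\{g\in\G:\ g\,o=o\}.$$

Cover $\M$ by countably many sets $g_jB$, $g_j\in\G$, $g_1=e$. Put
$\sigma(x)=g_j\,t_{g_j^{-1}x}$, where $j$ is the first index with $x\in g_jB$,
so that $\sigma(x)o=x$. Let $\mu$ be a $\sigma$-finite measure of the Lebesgue
class on $\M$, equal to $dx$ in $B$. For a continuous unitary representation
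$\rho$ of $\G^o$ in a separable space $K$, the {\em induced representation} of
$\Pi(\M)$ acts in $L^2(\M,d\mu;K)$, with $\pi(\alpha)$ the multiplication by
$\alpha$ and
\begin{equation}\label{ind}
(U(g)\psi)(gx)=\Bigl[\frac{d\mu(gx)}{d\mu(x)}\Bigr]^{-1/2}V_g(x)\,\psi(x),\qquad
V_g(x)=\rho\bigl(\sigma(gx)^{-1}g\,\sigma(x)\bigr).
\end{equation}
Each $V_g$ is strongly continuous on the pieces of a countable Borel partition,
and $V_{gh}(x)=V_g(hx)V_h(x)$ holds for all $g,h,x$.

\begin{Theorem}\label{imp}
Every non-degenerate separable representation of $\Pi(\M)$ is unitarily
equivalent to one induced from a continuous unitary representation $\rho$ of
$\G^o$. The intertwiners between two induced representations are the operators
$1\otimes T$, with $T$ an intertwiner between the representations of $\G^o$. In
particular $\rho$ is unique up to equivalence, and irreducibility is preserved
in both directions.
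\end{Theorem}
\Pf By Theorem \ref{cont}, $U(t_a)$ is strongly continuous in $a$. By the
Stone--von Neumann theorem \cite{Ma} we may identify $E(B)\Hi$ with
$L^2(\R^d;K)$, $K$ separable, so that the functions act by multiplication and
the $U(t_a)$ by translation.

Let $Z\supset\bar B$ and $\varphi\in D_Z$. Then $E(B)\varphi$ belongs to all the
Sobolev spaces $H^m(\R^d;K)$. It has a continuous representative $\varphi(x)$,
and $\varphi(x)=(U(t_x^{-1})\varphi)(0)$. Since $D_Z$ is dense and invariant,
the values $\varphi(0)$ form a dense subspace of $K$.

Given $h\in\G^o$, take $Z$ so large that $h$ comes from $\G_Z$. By
eq.\,(\ref{cov}), the measure $\|E(\cdot)U(h)\varphi\|^2$ is the image under $h$
of $\|E(\cdot)\varphi\|^2$. Comparing their continuous densities at $o$ we get
$|\det Dh(o)|\,\|(U(h)\varphi)(0)\|^2=\|\varphi(0)\|^2$. Hence
$$\rho(h)\,\varphi(0)=|\det Dh(o)|^{1/2}\,(U(h)\varphi)(0),\qquad\varphi\in D_Z,$$
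defines an isometry of $K$. It does not depend on $Z$, because the $D_Z$
decrease as $Z$ grows, and $\rho(hh')=\rho(h)\rho(h')$. So $\rho$ is a unitary
representation.

Let $h_n\in\G^o$ be a null sequence, coming from $\G_Z$, and $\varphi\in D_Z$.
The vectors $E(B)(U(h_n)\varphi-\varphi)$ tend to zero in $L^2$. They are
bounded in every $H^m$, by eq.\,(\ref{Ad}) and the definition of $D_Z$. By
interpolation they tend to zero in every $H^m$, hence at the point $0$. Thus
$\rho$ is continuous.

For $g\in\G$ and $x,gx\in B$, put $h=t_{gx}^{-1}\,g\,t_x\in\G^o$. For $Z$ large
and $\varphi\in D_Z$,
$$(U(g)\varphi)(gx)=(U(h)U(t_x^{-1})\varphi)(0)=|\det Dg(x)|^{-1/2}\rho(h)\,\varphi(x).$$
The operators $E(B)U(g)E(B)=E(B\cap gB)U(g)$ are therefore the same as in the
induced representation. In both representations the vectors $U(g)\psi$,
$\psi\in L^2(B;K)$, are total, by non-degeneracy. Their scalar products agree,
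and by eq.\,(\ref{cov}) so do the matrix elements of $\pi(\alpha)$ between them.
This gives the unitary equivalence.

An intertwiner between induced representations maps $L^2(B;K_1)$ to
$L^2(B;K_2)$ and commutes there with multiplications and translations. It is
therefore of the form $1\otimes T$ on this subspace. For $h\in\G^o$ one has
$TV^{(1)}_h(x)=V^{(2)}_h(x)T$ for almost all $x$ near $o$, and by continuity at
$o$. So $T$ intertwines $\rho_1$ and $\rho_2$. Conversely, for such a $T$ the
operator $1\otimes T$ is an intertwiner on the whole space, and it coincides
with the given one because $L^2(B;K_1)$ is cyclic.\fine

With a ball in place of $\M$, Theorems \ref{cont} and \ref{imp} show that the
regularity and cocycle regularity hypotheses of \cite{MS2}, Proposition 2.4,
hold in every separable representation of the local algebras.

The representations of $\G^o$ include the restrictions of all those of $\G$,
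which describe for instance additional particles, and we do not attempt to list
them. For a single particle the following condition is natural (cf.\
\cite{DST,MS2}).

\begin{Definition}
A non-degenerate representation of $\Pi(\M)$ is {\bf local} if
$U(g)E(\M\setminus O)=E(\M\setminus O)$ for all balls $O$ and all $g\in\G(O)$.
\end{Definition}
By fragmentation, the same then holds for all open sets $O$.

For $k\geq0$, consider the manifold of the $k$-jets at $o$ of local
diffeomorphisms of $\M$. Let $F^k$ be the component of the jet of the identity,
and $\tilde F^k$ its universal covering. The group $\G$ acts transitively on
$\tilde F^k$, by lifting isotopies. The orbit map has smooth local sections,
given by products of finitely many flows. Hence homotopies can be lifted, and
the stability group $N_k$ of the base point consists of the classes of the
isotopies whose $k$-jet at $o$ is constant. It is normal in $\G^o$. The quotient
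$$\Gamma_k=\G^o/N_k$$
is a finite dimensional Lie group, and $\tilde F^k\to\M$ is a principal
$\Gamma_k$-bundle. The Lie algebra of $\Gamma_k$ consists of the $k$-jets of the
vector fields vanishing at $o$. Since $\tilde F^k$ is simply connected, the
group of components of $\Gamma_k$ is $\Gamma_0\simeq\pi_1(\M)$. By the existence
of local sections, the continuous representations of $\G^o$ which are trivial on
$N_k$ are the strongly continuous representations of $\Gamma_k$.

\begin{Theorem}\label{loc}
A non-degenerate separable representation of $\Pi(\M)$ is local if and only if
$\rho=\bigoplus_{k\geq0}\rho_k$, with $\rho_k$ a strongly continuous unitary
representation of $\Gamma_k$. All such representations are regular.
\end{Theorem}
\Pf Locality is equivalent to the triviality of $\rho$ on
$\G(\M\setminus\{o\})$. In fact, for $g$ in this group locality gives $V_g(x)=1$
for almost all $x$ near $o$, and $\rho(g)=V_g(o)=1$ by continuity. Conversely,
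if $g\in\G(O)$ and $x\notin O$, then
$\sigma(x)^{-1}g\,\sigma(x)\in\G(\M\setminus\{o\})$. Since
$\G(\M\setminus\{o\})\subset N_k$, the stated form of $\rho$ implies locality.

Assume locality, and let $\xi\in K$, $\eps>0$. By continuity there are $k\geq1$
and $\delta>0$ such that $\|\rho(h)\xi-\xi\|<\eps$ whenever $h\in\G^o$ is given
by an isotopy supported in $\bar B$ which stays $\delta$-close to $\id$ in
$C^k$. Let $g\in N_k$ be given by an isotopy $g_t$ with constant $k$-jet at $o$.
Its generating vector field $v_t$ has zero $k$-jet at $o$. If
$\chi\in C_0^\infty(\R^d)$ equals $1$ near $0$, the fields $\chi(x/r)\,v_t(x)$
are $O(r)$ in $C^k$ as $r\to0$. For small $r$ their isotopy $h_t$ fixes $o$ and
is $\delta$-close to $\id$, and all the $h_t^{-1}g_t$ are the identity in one
neighborhood of $o$. Thus $\rho(g)=\rho(h)$, and $\|\rho(g)\xi-\xi\|<\eps$ for
all $g\in N_k$.

The element of least norm in the closed convex hull of $\rho(N_k)\xi$ is then
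fixed by $N_k$ and lies within $\eps$ of $\xi$. The spaces $K_k$ of
$N_k$-invariant vectors are increasing and invariant under $\G^o$, and we have
shown that their union is dense. We take as $\rho_k$ the restriction of $\rho$
to $K_k\ominus K_{k-1}$, with $K_{-1}=0$.

The representation induced from $\rho_k$ acts on the square integrable
half-densities with values in the Hilbert bundle associated to $\tilde F^k$ and
$\rho_k$. Consider those which have compact support in $\M$ and are given by
smooth equivariant functions on $\tilde F^k$. They form a subspace invariant
under $\pi$ and $U$. It is dense, because it contains $f\otimes\xi$ for
$f\in C_0^\infty(B)$ and $\xi$ a smooth vector of $\rho_k$. On this subspace
$-L_v$ is the Lie derivative along the lift of $v$ to $\tilde F^k$. The
algebraic sum of these subspaces over $k$ satisfies condition ii) of Definition
\ref{reg}.\fine

\begin{Theorem}\label{lr}
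A non-degenerate separable representation of $\Pi(\M)$ satisfies the LR
relations if and only if $\rho$ factors through $\Gamma_0\simeq\pi_1(\M)$; it is
then regular and locally Schroedinger. Consequently, the separable
representations of $\A(\M)$ with $E(\M)=1$ and injective resolvents are all
regular, and they correspond, intertwiners included, to the separable unitary
representations of $\pi_1(\M)$.
\end{Theorem}
\Pf The generators exist by Theorem \ref{cont}. Assume eq.\,(\ref{LR}). For
$v\in\Li(O)$, $O$ a ball, choose $\alpha\in C_0^\infty(O)$ equal to $1$ near the
support of $v$. Then $L_v=\pi(\alpha)L_v$, so that $E(\M\setminus O)L_v=0$.
Since $E(\M\setminus O)$ commutes with $U(\exp tv)$, this group is trivial on
its range. Every element of $\G(O)$ is a limit, in some $\G_Z$ with
$Z\subset O$, of products of flows. By continuity the representation is local.

Let $\xi$ be a smooth vector of $\rho_k$, $f\in C_0^\infty(B)$ and $v\in\Li(B)$.
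Differentiating eq.\,(\ref{ind}) we obtain
\begin{equation}\label{gen}
(L_v(f\otimes\xi))(x)=-\bigl(v(f)+\tfrac12f\,\mathrm{div}\,v\bigr)(x)\,\xi
+f(x)\,d\rho_k\bigl(j^k_0[\,v(x+\cdot)-v(x)\,]\bigr)\xi .
\end{equation}
The first term satisfies eq.\,(\ref{LR}) by itself, so the second must do so, at
every $x$ by continuity. At $x=0$, with $f(0)=1$ and $\alpha(0)=0$, this gives
$d\rho_k(j_0^k(\alpha v))\xi=0$. Such jets span the Lie algebra of $\Gamma_k$.
Hence $\rho_k$ is trivial on the identity component, and factors through
$\pi_1(\M)$.

Conversely, if $\rho$ factors through $\pi_1(\M)$, the induced representation
acts on half-densities with values in the flat bundle defined by $\rho$, as in
\cite{MS1}, Theorem 4.6. Over a ball the bundle is trivial, so there one has a
multiple of the Schroedinger representation. Eq.\,(\ref{LR}) thus holds on the
smooth sections of compact support. They form a core for $L_v$, and the relation
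extends to the domain of $L_v$ because $L_{\alpha v}$ is closed. Regularity
follows from Theorem \ref{loc}, and the representation extends to $\A(\M)$ by
\cite{MS1}, Theorem 3.7. The last statement follows from the end of Sect.\,2 and
from Theorem \ref{imp}.\fine

For finite multiplicity even locality is automatic. The resulting
representations are those known from \cite{DST,Sh1}, which are now seen to
exhaust the possibilities without any continuity or differentiability
hypothesis.

\begin{Corollary}\label{fin}
If $\dim K<\infty$ in Theorem \ref{imp}, the representation is local and
$$\rho(h)=|\det Dh(o)|^{\,iS}\,R(hN_0),$$
with $R$ a unitary representation of $\pi_1(\M)$ and $S$ a self-adjoint operator
commuting with it.
\end{Corollary}
\Pf Let $O\subset\M\setminus\{o\}$ be a ball. The group $\G(O)$ is perfect, by
local perfectness. If its image is not trivial, there are $a,b\in\G(O)$ such
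that $\rho(a)$, $\rho(b)$ do not commute. Conjugate the pair into infinitely
many disjoint balls, obtaining pairs $a_n,b_n$. Then $\rho(b_n)$ commutes with
$\rho(a_j)$ for $j\neq n$ but not with $\rho(a_n)$. The $\rho(a_n)$ are
therefore linearly independent, which is impossible. By fragmentation $\rho$ is
trivial on $\G(\M\setminus\{o\})$, and by Theorem \ref{loc} it factors through
some $\Gamma_k$, $k\geq1$.

A finite dimensional unitary representation annihilates every eigenvector of an
operator $\mathrm{ad}\,v$ with real nonzero eigenvalue. This applies to the
homogeneous jets of degree at least two, with $v=\sum x_i\partial_i$, and to the
$x_i\partial_j$, $i\neq j$, which generate $sl(d,\R)$. On the identity component
we thus have $\rho(h)=|\det Dh(o)|^{iS}$. The determinant is invariant under
conjugation, so $S$ commutes with $\rho(\G^o)$, and
$|\det Dh(o)|^{-iS}\rho(h)$ is a representation of the group of
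components.\fine

With infinite multiplicity, the topology of $\M$ also enters through
$\pi_2(\M)$. For $d\geq3$, let $z\in\Gamma_1$ be the class of a rotation by
$2\pi$ at $o$, a central element with $z^2=e$. By the homotopy sequence of
$F^1\to\M$, one has $z\neq e$ if and only if the map
$\pi_2(\M)\to\pi_1(GL^+(d,\R))$ vanishes, that is, if and only if the universal
covering of $\M$ is a spin manifold. Local separable representations of
half-integer spin, $\rho(z)=-1$ (with $z$ lifted to $\Gamma_k$ as the same
rotation), exist exactly in this case; an example is given by the corresponding
eigenspace in $L^2(\Gamma_1)$. By Corollary \ref{fin} their multiplicity is
infinite, and by Theorem \ref{lr} they violate the LR relations.

\end{document}
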